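# Asymptotically optimal selection among arbitrary estimators in heteroscedastic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the choice of one among $M$ regression estimators, all trained on the whole sample, under random design and heteroscedastic noise. The estimators are arbitrary: they need not be linear or stable, and their losses need not concentrate. The design distribution is known, an assumption that we show cannot be dropped. For collections of polynomial size, we construct selection rules whose loss, divided by the smallest realized loss in the collection, tends to one in probability. With unknown noise, this holds outside a set of sample sizes of density zero, as soon as the oracle loss dominates $(\ln n)/n$. At a prescribed sample size, it holds when the oracle loss dominates $(\kappa/\sqrt n+1/n)\ln n$, where $\kappa^2$ is the $\chi^2$ error of a pilot estimate of the distribution. For binary responses with probabilities bounded away from 0 and 1, and for Gaussian noise of known level, this covers every polynomial rate slower than $1/n$. The threshold is sharp: below $\kappa(\ln M)/\sqrt n$, no estimator can be guaranteed to come within any constant factor of the oracle.

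*Key words and phrases:* estimator selection, oracle inequality, ideal penalty, cross-validation, heteroscedastic noise, sample amplification.

## Introduction

This paper asks how far optimal model selection extends. Several estimators have been fitted to the same $n$ observations, and we want to designate one whose loss is $1+o(1)$ times the smallest. This is asymptotic optimality in the sense of Li [20]. We determine when it is achievable without structural assumptions on the estimators.

The existing theory proceeds class by class. The slope heuristics of Birgé and Massart [11] was established for regressograms by Arlot and Massart [4], and adapted to linear smoothers by Arlot and Bach [3]; see the survey [2]. Arlot [1] proved that $V$-fold penalization is optimal for regressograms. Navarro and Saumard [22] extended both methods to least squares on linear models with a strongly localized basis. These proofs estimate the expected risk of each estimator, and then show that the realized loss concentrates around it. Both steps use the form of the estimators.

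Much less is known for general estimators. Hold-out and cross-validation satisfy general oracle inequalities [26, 27], but the oracle is trained on a smaller sample, and so is the returned estimator. Refitting on the whole sample requires a stability condition [18]. In Gaussian regression with fixed design, affine estimators can be aggregated optimally without splitting the sample [9]. Bellec and Zhang [10] treat Lipschitz estimators, with a remainder that can grow polynomially in the dimension and in $M$. Baraud, Giraud and Huet [7] allow arbitrary estimators, but their bound involves approximating linear spaces and a leading constant larger than one. There are also reasons for pessimism. Cross-validation targets an average risk rather than the loss of the fit at hand [8], and assumption-free comparisons of black-box algorithms have little power [21].

We do not estimate expected risks. Instead we build one auxiliary function $p$, the *pivot*, whose error $s_*-p$ is almost orthogonal to every $\hat s_m-p$. Pythagoras' theorem then gives all the realized losses, up to a common constant. If orthogonality fails, a few more observations would reveal the failure and yield a better pivot. A pivot cannot improve indefinitely, so failures are rare.

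Our contributions are the following.

- We give a rule that is asymptotically optimal for arbitrary estimators and unknown heteroscedastic noise at almost all sample sizes (Theorem 3.1 and Corollary 3.2). The oracle is the realized best fit on the full sample, and the rule returns one of the full-sample fits.
- We obtain optimality at every sample size when the oracle loss exceeds a threshold of order $\kappa\ln(Mn)/\sqrt n$ (Theorem 4.1 and Corollary 4.2).
- In both settings, we estimate the ideal penalties of all the estimators simultaneously, up to a common constant and with small relative error.
- We prove that the threshold is sharp for polynomial collections (Theorem 5.1), and that selection is impossible in general without information on the design (Proposition 5.2).

Several ingredients are borrowed. Correcting a predictor until no test detects an error is the potential argument of boosting, private multiplicative weights [14] and multicalibration [15]. Stopping an online method at a random time is classical [16], and our comparison of scales follows Lepski [19]. Hiding synthetic points among real ones is the *sample amplification* of Axelrod et al. [5, 6], to whom Lemma A.2 is due. Feldman, Kale, Majid and Talwar [13] have recently used amplification to estimate data-dependent probabilities, and we claim no priority for using it to evaluate a data-dependent quantity. The lower bounds use Talagrand's random monotone formulas [24] and secret sharing [17, 23].

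For the linear models of [22], our theorems do not replace the results of that paper, which allow an unknown design and have smaller failure probabilities. Our constants are large, and we report no numerical experiments.

Section 1 sets the framework and Section 2 introduces pivots. Sections 3 and 4 contain the oracle inequalities, and Section 5 the lower bounds. Proofs are given in Section 6, with two auxiliary lemmas in the Appendix.

## 1. Statistical framework

Let $Z_i=(X_i,Y_i)$, $i\ge1$, be independent with law $P$, and write $D_n=(Z_1,\dots,Z_n)$. The model is
$$Y=s_*(X)+\sigma(X)\varepsilon,$$
where $\varepsilon$ has conditional mean zero and variance one given $X$. Its conditional law may depend on $X$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2(P^X)$. The contrast and the excess loss are
$$\gamma(f)(x,y)=(y-f(x))^2,\qquad \ell(f)=P\gamma(f)-P\gamma(s_*)=\|f-s_*\|^2 .$$

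The upper bounds use two assumptions.

**(Am)** For a known $A>0$ and all integers $q\ge2$, $\ \mathbb E[|Y|^q\mid X]\le \frac{q!}{2}A^q$.

**(Ad)** The design distribution $P^X$ is known.

Assumption (Am) implies $|s_*|\le A$. It holds for bounded responses, and for Gaussian noise when $s_*$ and $\sigma$ are bounded. Assumption (Ad) serves only to compute distances between known functions and to draw covariates.

For each $n$ we are given a finite collection $(\hat s_m)_{m\in\mathcal M_n}$ of estimators. An estimator is any measurable map from samples of size $n$ to functions with values in $[-A,A]$. Truncating to this interval can only reduce the loss. No relation is assumed between collections at different sample sizes. The oracle loss is the random variable
$$L_n=\min_{m\in\mathcal M_n}\ell\big(\hat s_m(D_n)\big).$$
For a selection rule $\hat m$, an accuracy $\eta\in(0,1]$ and a level $\rho>0$, we study the failure event
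$$\mathcal E_n(\eta,\rho)=\Big\{\ell\big(\hat s_{\hat m}(D_n)\big)>L_n+\eta\max(L_n,\rho)\Big\}.$$
The asymptotic corollaries also use the following assumption.

**(P1)** There are constants $c_{\mathcal M},\alpha$ such that $\operatorname{Card}(\mathcal M_n)\le c_{\mathcal M}n^{\alpha}$.

The letter $C$ denotes absolute constants. Ties are broken in a fixed order.

## 2. Calibrated pivots

In this section, $(f_m)$ is a family of at most $M$ functions with values in $[-A,A]$. A pivot is another function with values in $[-A,A]$.

### 2.1 Definition

For $u>0$, a pivot $p$ is **$u$-calibrated** for $(f_m)$ if
$$|\langle s_*-p,\ f_m-p\rangle|\le3\big(\sqrt u\,\|f_m-p\|+u\big)\qquad\text{for all }m .$$
Equivalently,
$$\big|\ell(f_m)-\ell(p)-\|f_m-p\|^2\big|\le e(m):=6\big(\sqrt u\,\|f_m-p\|+u\big)\qquad\text{for all }m. \tag{2.1}$$
Since $\ell(p)\ge0$, this gives $(\|f_m-p\|-3\sqrt u)^2\le\ell(f_m)+15u$. Hence $\|f_m-p\|\le\sqrt{\ell(f_m)}+7\sqrt u$, and
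$$e(m)\le6\sqrt{u\,\ell(f_m)}+48u. \tag{2.2}$$

A calibrated pivot therefore estimates the ideal penalty $\operatorname{pen}_{\rm id}(m)=(P-P_n)\gamma(f_m)$, where $P_n$ is the empirical measure. Indeed, $\operatorname{pen}(m)=\|f_m-p\|^2-P_n\gamma(f_m)$ satisfies
$$\big|\operatorname{pen}(m)+P\gamma(p)-\operatorname{pen}_{\rm id}(m)\big|\le6\sqrt{u\,\ell(f_m)}+48u\qquad\text{for all }m,$$
and $P\gamma(p)$ does not depend on $m$.

### 2.2 Updating a pivot

Fix $\lambda\ge1$ and put
$$u_k=32A^2\lambda/k .$$
Let $B$ be a block of $k$ observations, with empirical measure $P_B$, and write $u=u_k$. We define $\operatorname{Up}(p;(f_m);B)$ in three steps.

1. Put $\alpha_m=\min(1,\sqrt u/\|f_m-p\|)$. Let $\mathcal F$ consist of the functions $f_m$ and the truncations to $[-A,A]$ of the functions $p\pm\alpha_m(f_m-p)$.
2. Keep those that are visibly better than $p$:
$$\mathcal C=\big\{f\in\mathcal F:\ P_B\gamma(f)+\sqrt u\,\|f-p\|+2u\le P_B\gamma(p)\big\}.$$
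3. Return $p$ if $\mathcal C$ is empty. Otherwise return a minimizer of $P_B\gamma$ over $\mathcal C$.

**Proposition 2.1.** *Assume (Am). Let $p$ and $(f_m)$ be fixed, and let $B$ consist of $k$ independent observations from $P$. Put $u=u_k$ and $p^+=\operatorname{Up}(p;(f_m);B)$. For $\rho\ge u$, set $\Psi(f)=\min(\ell(f),16\rho)$. Then*
$$\mathbb E\,\Psi(p^+)\le\Psi(p)-u\,\mathbf 1\Big\{\min_m\ell(f_m)\le\rho\text{ and }p\text{ is not }u\text{-calibrated}\Big\}+17\rho\cdot12Me^{-\lambda}.$$

The potential $\Psi$ is capped at a multiple of $\rho$. This is what makes the final bounds relative to the oracle loss.

### 2.3 From pivots to a selection rule

Large blocks give more precise pivots, but these are less often calibrated. We therefore use all scales $k\in\mathcal K=\{1,2,4,\dots,k_{\max}\}$, with one pivot $p_k$ for each. Put
$$d_k(m)=\|f_m-p_k\|,\qquad e_k(m)=6\big(\sqrt{u_k}\,d_k(m)+u_k\big).$$

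**Elimination rule.** Start with all indices, and go through $\mathcal K$ in increasing order. At scale $k$, discard every remaining $m$ such that
$$d_k(m)^2-e_k(m)>\min_{m'\text{ remaining}}\big\{d_k(m')^2+e_k(m')\big\}.$$
The minimizer on the right is never discarded. Let $\hat m$ be the first index left at the end.

**Proposition 2.2.** *Let $(f_m)$ and $(p_k)$ be random, and put $L=\min_m\ell(f_m)$. Suppose that, for some $\theta\ge1/k_{\max}$, all $k\in\mathcal K$ and all $\rho\ge u_k$,*
$$\mathbb P\big(L\le\rho,\ p_k\text{ is not }u_k\text{-calibrated}\big)\le\theta\,k\rho/u_k. \tag{2.3}$$
*Then, for all $\eta\in(0,1]$ and $\rho>0$,*
$$\mathbb P\big(\ell(f_{\hat m})>L+\eta\max(L,\rho)\big)\le\frac{CA^2\lambda\,\theta}{\eta^4\rho}.$$

The rule does not depend on $\theta$, $\eta$ or $\rho$. It remains to construct pivots that satisfy (2.3) when the $f_m$ depend on all the data.

## 3. Selection at almost all sample sizes

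### 3.1 Principle

Fix a horizon $N$, and a bound $M$ on $\operatorname{Card}(\mathcal M_n)$ for $n\le N$. Take $\lambda=\ln(12MN)$, and let $\mathcal K$ be the set of powers of two not exceeding $N$. For $k\in\mathcal K$, put $p_{k,n}=0$ when $n\le k$, and for $1\le n\le N$ put
$$p_{k,n+k}=\operatorname{Up}\big(p_{k,n};\ (\hat s_m(D_n))_{m\in\mathcal M_n};\ (Z_{n+1},\dots,Z_{n+k})\big).$$
The pivot $p_{k,n}$ depends only on $D_n$. At sample size $n\le N$, apply the elimination rule to the fits $\hat s_m(D_n)$ and the pivots $(p_{k,n})_{k\in\mathcal K}$. Each estimator is fitted once per sample size, so the number of fits is that of leave-one-out.

### 3.2 Statement of the results

**Theorem 3.1.** *Assume (Am) and (Ad). For every $k\in\mathcal K$ and $\rho\ge u_k$,*
$$\sum_{n=1}^N\mathbb P\big(L_n\le\rho,\ p_{k,n}\text{ is not }u_k\text{-calibrated for }(\hat s_m(D_n))_m\big)\le33\,k\rho/u_k. \tag{3.1}$$
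*Consequently, for all $\eta\in(0,1]$ and $\rho>0$,*
$$\sum_{n=1}^N\mathbb P\big(\mathcal E_n(\eta,\rho)\big)\le\frac{CA^2\ln(12MN)}{\eta^4\rho}. \tag{3.2}$$

The left side of (3.2) is the expected number of sample sizes at which the rule fails. Its bound grows only logarithmically with $N$.

**Corollary 3.2.** *Assume (Am), (Ad) and (P1), and suppose that $nL_n/\ln n\to\infty$ in probability. At sample size $n$, use as horizon the smallest power of two $N\ge n$, with the bound $M$ given by (P1). There is a deterministic set of integers of density one along which*
$$\frac{\ell(\hat s_{\hat m}(D_n))}{L_n}\longrightarrow1\quad\text{in probability}.$$

The scale $(\ln M)/n$ is already the minimax remainder for aggregating $M$ fixed functions [25]. At almost all sample sizes, arbitrary dependence on the data thus leaves the threshold for polynomial collections unchanged. Theorem 5.1 will show that exceptional sample sizes cannot be avoided.

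## 4. Selection at a given sample size

### 4.1 Principle

To reach a prescribed $n$, we create an artificial past in which every sample has size $n$, and in which the present looks like any other time.

Fix $0\le n_0\le n-2$ and put $n'=n-n_0$. From $D_{n_0}$, build a *pilot* distribution $\nu$ for $(X,Y)$. A fixed $\nu$ with $n_0=0$ is allowed. Its error is
$$\hat\kappa^2=\chi^2(\nu\,|\,P)=\int\Big(\frac{d\nu}{dP}-1\Big)^2dP,$$
with $\hat\kappa=\infty$ if $\nu$ is not absolutely continuous with respect to $P$. The estimators still use all $n$ observations.

Take $M=\operatorname{Card}(\mathcal M_n)$ and $\lambda=\ln(12Mn)$, and let $\mathcal K$ be the set of powers of two not exceeding $n'/2$. For $k\in\mathcal K$, construct $p_k$ as follows.

1. Put $K=\lfloor n'/(2k)\rfloor$, and draw $\tau$ uniformly from $\{0,\dots,K-1\}$.
2. Draw uniformly a sequence $I_1,\dots,I_\tau$ of disjoint $k$-element subsets of $\{n_0+1,\dots,n\}$. For each $i$ in their union, draw an independent $Z_i'$ from $\nu$.
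3. Let $D^{(t)}$ be $D_n$ with $Z_i$ replaced by $Z'_i$ for $i\in I_1\cup\dots\cup I_t$.
4. Put $p^{(\tau)}=0$ and, for $t=\tau,\dots,1$,
$$p^{(t-1)}=\operatorname{Up}\big(p^{(t)};\ (\hat s_m(D^{(t)}))_m;\ (Z_i)_{i\in I_t}\big).$$
Return $p_k=p^{(0)}$.

Then apply the elimination rule to the fits $\hat s_m(D_n)$ and these pivots. Every validation block consists of real observations. In total, each estimator is fitted at most $n$ times.

### 4.2 Statement of the theorem

**Theorem 4.1.** *Assume (Am) and (Ad), and let $\kappa\ge0$. The following bounds hold conditionally on $D_{n_0}$, on the event $\{\hat\kappa\le\kappa\}$. For every $k\in\mathcal K$ and $\rho\ge u_k$,*
$$\mathbb P\big(L_n\le\rho,\ p_k\text{ is not }u_k\text{-calibrated for }(\hat s_m(D_n))_m\big)\le17\Big(\frac5{n'}+\kappa\sqrt{\frac2{n'}}\Big)\frac{k\rho}{u_k}. \tag{4.1}$$
*Consequently, for all $\eta\in(0,1]$ and $\rho>0$,*
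$$\mathbb P\big(\mathcal E_n(\eta,\rho)\big)\le\frac{CA^2\ln(12Mn)}{\eta^4\rho}\Big(\frac{\kappa}{\sqrt{n'}}+\frac1{n'}\Big). \tag{4.2}$$

The rule does not use the value of $\kappa$, and the pilot need not be consistent. For example, suppose that the conditional law of $Y$ dominates a fixed positive multiple of a known probability measure. Drawing responses from that measure makes $\hat\kappa$ bounded. Optimality then holds whenever $L_n$ dominates $\ln(Mn)/\sqrt n$.

### 4.3 Examples

The collection itself supplies a better pilot. Take $n_0=\lfloor n/2\rfloor$ and $n_1=\lfloor n/4\rfloor$. Let $\tilde s$ minimize the empirical risk on $Z_{n_1+1},\dots,Z_{2n_1}$ among the fits $\hat s_m(D_{n_1})$, $m\in\mathcal M_{n_1}$. Let $\nu$ have first marginal $P^X$, and conditional law as follows.

**(a) Binary responses.** Here $Y\in\{-1,1\}$, $A=1$ and $\sup|s_*|<1$. Under $\nu$, the response is $\pm1$ with mean $\tilde s(x)$.

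**(b) Gaussian noise.** Here $\varepsilon$ is standard normal and independent of $X$, and $0<\sigma_{\min}\le\sigma\le\sigma_{\max}$. Under $\nu$, the response is $\mathcal N(\tilde s(x),\tilde\sigma(x)^2)$, where $\tilde\sigma$ is computed from $D_{n_0}$. We assume that $\sigma_{\min}\le\tilde\sigma\le\sqrt{3/2}\,\sigma$ everywhere with probability tending to one, and that $\|\tilde\sigma-\sigma\|^2=O_{\mathbb P}(n^{-r'})$ for some $r'\ge0$.

**Corollary 4.2.** *Assume (Am), (Ad) and (P1), and suppose that $\ln L_n/\ln n\to-r$ in probability, with $0\le r<1$. In case (a), and in case (b) if $r'>2r-1$,*
$$\frac{\ell(\hat s_{\hat m}(D_n))}{L_n}\longrightarrow1\quad\text{in probability, along all integers }n.$$

In case (b), a known noise level allows every $r<1$. If $r<1/2$, the choice $\tilde\sigma=\sigma_{\min}$ suffices, however irregular $\sigma$ is. The hypothesis on $L_n$ fixes only its exponent. It allows $L_n$ to fluctuate by unbounded factors, both across samples and between consecutive values of $n$.

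## 5. Lower bounds

### 5.1 The threshold is sharp

Let $\nu$ be the uniform distribution on $[0,1]\times[-1,1]$.

**Theorem 5.1.** *There is an absolute constant $c>0$ with the following property. Let $M\ge2$, $\kappa\in(0,1]$ and $n\kappa^2\ge2^{14}$. There exist $M$ estimators and a finite set $\mathcal P$ of distributions such that:*

- *every $P\in\mathcal P$ has uniform design on $[0,1]$, and satisfies $|Y|\le1$, $\sigma^2\ge1/6$ and $\chi^2(\nu\,|\,P)=\kappa^2$;*
- *every estimator $\check s$, possibly randomized and not necessarily in the collection, satisfies*
$$\max_{P\in\mathcal P}\ \mathbb P\Big(L_n=0\ \text{ and }\ \ell(\check s)\ge c\min\Big\{\kappa^2,\frac{\kappa\ln M}{\sqrt n}\Big\}\Big)\ge c .$$

Suppose that $M$ lies between two positive powers of $n$ and that $\kappa\ge(\ln n)/\sqrt n$. Then Theorems 4.1 and 5.1 locate the same threshold, $\kappa(\ln n)/\sqrt n$. Above it, the oracle can be matched up to a factor $1+o(1)$. Below it, no constant factor can be guaranteed.

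The value $L_n=0$ is inessential. Adding a constant $t\in(0,1/4]$ to the estimators constructed in the proof gives $L_n=t^2$ on the same event.

The construction uses an irregular noise law. We do not know the exact threshold when the noise is required to be Gaussian.

### 5.2 The design must be available

**Proposition 5.2.** *For every $N$, there exist two estimators for each $n\le N$ and a finite set $\mathcal P$ of distributions with the following properties. Under every $P\in\mathcal P$, $Y$ is a symmetric sign independent of $X$. For any selection rules that use only $D_n$,*
$$\max_{P\in\mathcal P}\ \frac1N\sum_{n=1}^N\mathbb P\Big(L_n=0\ \text{ and }\ \ell(\hat s_{\hat m}(D_n))\ge\frac12\Big)\ge\frac38 .$$

Thus (Ad) cannot be removed from Theorem 3.1, even if $s_*$ and the noise law are known.

## 6. Proofs

### 6.1 Proofs related to Section 2

**Proof of Proposition 2.1.** The set $\mathcal F$ is deterministic and has at most $3M$ elements. By Lemma A.1, there is an event $\Omega$ of probability at least $1-12Me^{-\lambda}$ on which
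$$\big|(P_B-P)(\gamma(f)-\gamma(g))\big|\le\sqrt u\,\|f-g\|+u\qquad\text{for all }f\in\mathcal F,\ g\in\{p,s_*\}. \tag{6.1}$$
We work on $\Omega$. Taking $g=p$ gives, for $f\in\mathcal F$,
$$f\in\mathcal C\ \Longrightarrow\ \ell(f)\le\ell(p)-u, \tag{6.2}$$
$$\ell(p)-\ell(f)\ge2\sqrt u\,\|f-p\|+3u\ \Longrightarrow\ f\in\mathcal C. \tag{6.3}$$
In particular $\Psi(p^+)\le\Psi(p)$. Suppose now that $\min_m\ell(f_m)\le\rho$ and that $p$ is not $u$-calibrated. We show that $\Psi(p^+)\le\Psi(p)-u$.

*Case $\ell(p)\le16\rho$.* Choose $m$ violating calibration, and put $h=f_m-p$. The definition of $\alpha_m$ gives
$$\alpha_m\|h\|\le\sqrt u,\qquad \alpha_m\big(\sqrt u\,\|h\|+u\big)\ge u .$$
For the appropriate sign, therefore,
$$\ell(p)-\ell(p\pm\alpha_mh)=2\alpha_m|\langle s_*-p,h\rangle|-\alpha_m^2\|h\|^2\ge6u-u=5u .$$
Truncation does not increase the distance to $s_*$ or to $p$. The truncated function $f$ thus satisfies $\ell(p)-\ell(f)\ge5u$ and $\|f-p\|\le\sqrt u$. By (6.3), $\mathcal C$ is not empty. By (6.2), $\ell(p^+)\le\ell(p)-u$.

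*Case $\ell(p)>16\rho$.* Let $f^\circ$ be a best function among the $f_m$, and put $t=\sqrt{\ell(p)}>4\sqrt\rho$. Since $\|f^\circ-p\|\le t+\sqrt\rho$ and $u\le\rho$,
$$\ell(p)-\ell(f^\circ)-2\sqrt u\,\|f^\circ-p\|-3u\ge t^2-2t\sqrt\rho-6\rho\ge0 .$$
So $f^\circ\in\mathcal C$, and $P_B\gamma(p^+)\le P_B\gamma(f^\circ)$. Applying (6.1) with $g=s_*$ gives
$$\ell(p^+)-\sqrt{\rho\,\ell(p^+)}-\rho\le3\rho,\qquad\text{hence}\qquad\ell(p^+)\le7\rho. \tag{6.4}$$
The potential therefore decreases by at least $9\rho\ge u$.

Outside $\Omega$, we have $\Psi(p^+)-\Psi(p)+u\le17\rho$. Taking expectations proves the proposition. ∎

**Proof of Proposition 2.2.** We first establish a deterministic fact:
$$\text{if }p_{k'}\text{ is }u_{k'}\text{-calibrated for all }k'\le k\text{ in }\mathcal K,\text{ then }\sqrt{\ell(f_{\hat m})}\le\sqrt L+26\sqrt{u_k}. \tag{6.5}$$
Let $m_*$ be an oracle index. At each scale $k'\le k$, inequality (2.1) gives, for every $m$,
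$$d_{k'}(m_*)^2-e_{k'}(m_*)\le L-\ell(p_{k'})\le\ell(f_m)-\ell(p_{k'})\le d_{k'}(m)^2+e_{k'}(m).$$
So $m_*$ survives all these scales. The index $\hat m$ also survives scale $k$, so
$$d_k(\hat m)^2-e_k(\hat m)\le d_k(m_*)^2+e_k(m_*).$$
By (2.1), this implies $\ell(f_{\hat m})\le L+2e_k(\hat m)+2e_k(m_*)$. By (2.2),
$$\Big(\sqrt{\ell(f_{\hat m})}-6\sqrt{u_k}\Big)^2\le\big(\sqrt L+6\sqrt{u_k}\big)^2+192u_k .$$
Since $12+\sqrt{192}\le26$, this proves (6.5).

Now put $w=32A^2\lambda$, so that $u_k=w/k$ and the right side of (2.3) is $\theta w\rho/u_k^2$. For $j\ge0$, define
$$\rho_j=2^j\rho,\qquad v_j=\eta^2\rho_j/C_0,\qquad C_0=2\cdot78^2 .$$
Let $E_0=\{L\le\rho\}$ and $E_j=\{\rho_{j-1}<L\le\rho_j\}$ for $j\ge1$. On $E_j$ we have $26\sqrt{v_j}\le(\eta/3)\sqrt{\max(L,\rho)}$. The rule therefore succeeds on $E_j$ whenever
$$\sqrt{\ell(f_{\hat m})}\le\sqrt L+26\sqrt{v_j}. \tag{6.6}$$

If $v_0<w/k_{\max}$, then $\theta w/(\eta^4\rho)\ge1/C_0$, and the conclusion is trivial. So assume $v_0\ge w/k_{\max}$.

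If $v_j\ge w$, then (6.6) always holds, because $\ell(f_{\hat m})\le4A^2$. Otherwise, choose $k\in\mathcal K$ with $v_j/2<u_k\le v_j$. By (6.5), failure of (6.6) requires a non-calibrated pivot at some scale $k/2^i$, $i\ge0$. At that scale, $u_{k/2^i}=2^iu_k\le2^i\rho_j$. We can thus apply (2.3) at level $2^i\rho_j$, which gives
$$\mathbb P\big(E_j,\ (6.6)\text{ fails}\big)\le\sum_{i\ge0}\frac{\theta w\,2^i\rho_j}{4^iu_k^2}\le\frac{8\theta w\rho_j}{v_j^2}=\frac{8C_0^2\,\theta w}{\eta^4\,2^j\rho}.$$
Summing over $j$ concludes the proof. ∎

### 6.2 Proofs related to Section 3

**Proof of Theorem 3.1.** Fix $k$ and $\rho\ge u_k$, and let $\pi_n$ be the $n$-th probability in (3.1). The block $(Z_{n+1},\dots,Z_{n+k})$ is independent of $D_n$. Apply Proposition 2.1 conditionally on $D_n$. Since $12Me^{-\lambda}=1/N$, we obtain
$$u_k\pi_n\le\mathbb E\Psi(p_{k,n})-\mathbb E\Psi(p_{k,n+k})+17\rho/N .$$
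Sum over $n\le N$. After cancellation, at most $k$ positive terms $\mathbb E\Psi(p_{k,n})$ remain, each at most $16\rho$. Hence
$$u_k\sum_{n\le N}\pi_n\le16k\rho+17\rho\le33k\rho,$$
which is (3.1).

Now let $n$ be uniform on $\{1,\dots,N\}$ and independent of the data. Then (2.3) holds with $\theta=33/N$, and $\theta\ge1/k_{\max}$ because $k_{\max}>N/2$. Proposition 2.2 gives (3.2). ∎

**Proof of Corollary 3.2.** There is a nondecreasing sequence $t_n\to\infty$ such that $\mathbb P(L_n\ge t_n(\ln n)/n)\to1$. For a large power of two $N$, put
$$\rho_N=\frac{t_{N/2}\ln(N/2)}{N},\qquad\eta_N=t_{N/2}^{-1/8}.$$
By (3.2) and (P1),
$$\sum_{N/2<n\le N}\mathbb P\big(\mathcal E_n(\eta_N,\rho_N)\big)\le\beta_NN,\qquad\text{with }\beta_N\to0 .$$
Remove from $(N/2,N]$ the integers for which this probability exceeds $\sqrt{\beta_N}$. There are at most $\sqrt{\beta_N}\,N$ of them, so the set of all removed integers has density zero. Along the other integers, with probability tending to one, $L_n\ge\rho_N$ and the ratio is at most $1+\eta_N$. ∎

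### 6.3 Proofs related to Section 4

**Proof of Theorem 4.1.** Condition on $D_{n_0}$, so that $\nu$ is fixed. Fix $k$ and $\rho\ge u=u_k$. For a pivot $p$ and a sample $D$ of size $n$, define
$$\chi(p,D)=\mathbf 1\Big\{\min_m\ell(\hat s_m(D))\le\rho\text{ and }p\text{ is not }u\text{-calibrated for }(\hat s_m(D))_m\Big\}.$$
For $0\le j\le K$, let $\Pi_j$ be the output of steps 2–4 with $\tau=j$. Put
$$a_j=\mathbb E\Psi(\Pi_j),\qquad\pi_j=\mathbb E\chi(\Pi_j,D_n).$$
The probability in (4.1) equals $K^{-1}\sum_{j<K}\pi_j$.

Consider a run with $\tau=j+1\le K$. Given the index sets, its last validation block $(Z_i)_{i\in I_1}$ consists of independent observations from $P$, and is independent of $(p^{(1)},D^{(1)})$. Proposition 2.1 therefore gives
$$a_{j+1}\le\mathbb E\big[\Psi(p^{(1)})-u\,\chi(p^{(1)},D^{(1)})\big]+17\rho/n. \tag{6.7}$$

We compare the expectation in (6.7) with $a_j-u\pi_j$. The pair $(\Pi_j,D_n)$ is a deterministic function of
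$$W=\big(D_n;\ I_1,\dots,I_j;\ (Z_i')_{i\in I_1\cup\dots\cup I_j}\big).$$
The pair $(p^{(1)},D^{(1)})$ is the same function of
$$W'=\big(D^{(1)};\ I_2,\dots,I_{j+1};\ (Z_i')_{i\in I_2\cup\dots\cup I_{j+1}}\big).$$
Indeed, the later samples $D^{(t)}$ are obtained from $D^{(1)}$ by further replacements, and the later validation blocks are entries of $D^{(1)}$.

The last two components of $W$ and of $W'$ have the same joint law. Conditionally on them, the random entries of $D_n$ are independent with law $P$. Those of $D^{(1)}$ have the same law, except on $I_1$, where they are drawn from $\nu$. The set $I_1$ is then a uniform $k$-element subset of the $n'-jk\ge n'/2$ positions outside $I_2\cup\dots\cup I_{j+1}$. By Lemma A.2, the total variation distance between the laws of $W$ and $W'$ is at most
$$\Delta=k\kappa\sqrt{2/n'} .$$

The function $\Psi-u\chi$ takes values in an interval of length at most $17\rho$. Thus (6.7) yields
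$$u\pi_j\le a_j-a_{j+1}+17\rho(\Delta+1/n).$$
Averaging over $j=0,\dots,K-1$, we get
$$\frac1K\sum_{j<K}\pi_j\le\frac{17\rho}{u}\Big(\frac1K+\Delta+\frac1n\Big).$$
Since $1/K\le4k/n'$ and $1/n\le k/n'$, this proves (4.1).

Finally, apply Proposition 2.2 with $\theta=17(5/n'+\kappa\sqrt{2/n'})$. This is at least $1/k_{\max}$, because $k_{\max}>n'/4$, and (4.2) follows. ∎

**Proof of Corollary 4.2.** Lemma A.1, a union bound and the computation (6.4) show that
$$\ell(\tilde s)=O_{\mathbb P}\big(L_{n_1}+(\ln n)/n\big).$$
Since $r<1$, it follows that $\ell(\tilde s)=O_{\mathbb P}(n^{-r+\beta})$ for every $\beta>0$.

In case (a),
$$\hat\kappa^2=\int\frac{(\tilde s-s_*)^2}{1-s_*^2}\,dP^X,$$
which is at most a constant times $\ell(\tilde s)$. We put $r'=r$ in this case.

In case (b), Gaussian integration gives, for $v^2<2\sigma^2$,
$$1+\chi^2\big(\mathcal N(a,v^2)\,|\,\mathcal N(s,\sigma^2)\big)=\Big(1-\big(1-v^2/\sigma^2\big)^2\Big)^{-1/2}\exp\Big(\frac{(a-s)^2}{2\sigma^2-v^2}\Big).$$
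Suppose that $|a|,|s|\le A$ and $\sigma_{\min}\le v\le\sqrt{3/2}\,\sigma$. Then the divergence is at most $C'\big((a-s)^2+(v-\sigma)^2\big)$, where $C'$ depends only on $A$, $\sigma_{\min}$ and $\sigma_{\max}$. Hence $\hat\kappa^2\le C'(\ell(\tilde s)+\|\tilde\sigma-\sigma\|^2)$ with probability tending to one.

In both cases, put $\bar r=\min(r,r')$, so that $(1+\bar r)/2>r$. Choose $\beta>0$ such that $r+\beta<\min\{1,(1+\bar r-\beta)/2\}$. Set $\kappa^2=n^{-\bar r+\beta}$ and $\rho=n^{-r-\beta}$. With probability tending to one, $\hat\kappa\le\kappa$ and $L_n\ge\rho$. For each fixed $\eta$, the right side of (4.2) tends to zero, which proves the corollary. ∎

### 6.4 Proofs related to Section 5

**Proof of Theorem 5.1.** We arrange that the data determine $s_*$ up to a list of at most $M$ functions, and reveal nothing further.

Put
$$J=\lceil n\kappa^2\rceil,\qquad b=\lfloor\sqrt J/16\rfloor\ge8,\qquad d=\min\{\lfloor\log_2M\rfloor,\lfloor\sqrt J\rfloor\}.$$
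Divide $[0,\kappa^2)$ into $J$ equal cells. Each observation falling in a cell is *marked*, independently, with probability $1/2$. Let $S\subset\{1,\dots,J\}$ be the set of cells containing a marked observation.

*Step 1: a decreasing family of subspaces.* Put $q=1-|S|/J$. Its mean $\bar q=(1-\kappa^2/(2J))^n$ lies in $[1/2,\,0.61]$. The indicators that the cells contain no marked observation are pairwise negatively correlated, so $\operatorname{Var}(q)\le1/(4J)$. With probability at least $15/16$, therefore,
$$|q-\bar q|\le2/\sqrt J. \tag{6.8}$$
On this event, $1/4\le q<1$ and $3/4\le(q/\bar q)^b\le e^{1/4}$.

Let $H=\lceil d/(40\bar q^{\,b})\rceil$. Since $\bar q^{\,b}\le1/40$, we have $d/40\le H\bar q^{\,b}\le d/20$. Independently of $S$, draw sets $F_1,\dots,F_H$, each consisting of the values of $b$ independent uniform draws from $\{1,\dots,J\}$. For $T\subset\{1,\dots,J\}$, define
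$$V(T)=\operatorname{span}_{\mathbb F_2}\{\mathbf 1_{F_h}:F_h\cap T=\emptyset\}\subset\mathbb F_2^J,\qquad U(T)=\bigcup_{h:\,F_h\cap T=\emptyset}F_h .$$
The space $V(T)$ decreases as $T$ grows, and its elements vanish on $T$.

Let $R$ be the number of indices $h$ with $F_h\cap S=\emptyset$. Given $S$ satisfying (6.8), $R$ is binomial with mean $\mu=td$, where $1/54\le t\le1/15$. The Paley–Zygmund and Markov inequalities give
$$\mathbb P(R>\mu/2\mid S)\ge\frac{\mu}{4(1+\mu)}\ge\frac{15t}{64},\qquad\mathbb P(R>d\mid S)\le\frac{\mathbb E[R(R-1)\mid S]}{d(d+1)}\le t^2\le\frac t{15}.$$
Hence $d/108<R\le d$ with conditional probability at least $t/6\ge1/324$.

Condition also on which sets avoid $S$, and suppose that $R\le d$. Their $Rb\le J/16$ draws are independent and uniform on a set of size at least $J/4$. The expected number of draws that repeat an earlier one is at most $2(Rb)^2/J\le Rb/8$. Thus $|U(S)|\ge Rb/2$ with conditional probability at least $3/4$.

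Multiplying these probabilities, we find that the event
$$\mathcal G=\big\{S\ne\emptyset,\ \dim V(S)\le d,\ |U(S)|\ge db/216\big\}$$
has probability at least $1/500$. Fix a realization of $F_1,\dots,F_H$ for which this bound holds with respect to $S$ alone.

*Step 2: the distributions.* Draw $\omega$ uniformly from $\mathbb F_2^J$. Independently for each nonempty $T$, draw *shares* $(v_{T,j})_{j\in T}$ in $\mathbb F_2^J/V(T)$, uniformly subject to
$$\sum_{j\in T}v_{T,j}=\omega\bmod V(T).$$
Encode $(v_{T,j})_{T\ni j}$ as a number $z_j\in(0,1/2)$, through a fixed injective map.

Define $P_{\omega,v}$ as follows. The covariate $X$ is uniform on $[0,1]$. A marked observation in cell $j$ has response
$$Y=(-1)^{\omega_j}/2\pm z_j,$$
with an independent symmetric sign. Every other response is uniform on $[-1,1]$. Let $\mathcal P$ be the finite set of these distributions.

The regression function equals $(-1)^{\omega_j}/4$ on cell $j$, and $0$ outside the cells. The uniform component gives $\sigma^2\ge1/6$. The density $d\nu/dP$ is $\nu$-almost everywhere equal to $2$ above the cells and to $1$ elsewhere. Hence
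$$\chi^2(\nu\,|\,P)=2\kappa^2+(1-\kappa^2)-1=\kappa^2 .$$

*Step 3: the posterior.* Marked responses belong to a fixed finite set, so they can be recognized almost surely. The data reveal $S$ and the pairs $(\omega_j,z_j)$ for $j\in S$. Everything else in the data is independent of $(\omega,v)$.

If $T\not\subset S$, the observed shares for $T$ are uniform and independent of $\omega$. If $T\subset S$, their law depends on $\omega$ only through $\omega\bmod V(T)$. This is a function of $\omega\bmod V(S)$, because $V(S)\subset V(T)$. The coordinates $\omega_j$, $j\in S$, are also functions of $\omega\bmod V(S)$. Conversely, when $S\ne\emptyset$, the shares for $T=S$ reveal that coset. The posterior law of $\omega$ is therefore uniform on a known coset of $V(S)$.

*Step 4: conclusion.* On $\mathcal G$, this coset has at most $2^d\le M$ elements. Let the $M$ estimators list the corresponding regression functions, with repetitions if necessary. Outside $\mathcal G$, let them be zero. Then $L_n=0$ on $\mathcal G$.

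Given any estimator $\check s$, let $\check\omega_j$ indicate which of the constants $\pm1/4$ is closer to $\check s$ in $L_2$ on cell $j$. Each error $\check\omega_j\ne\omega_j$ contributes at least $\kappa^2/(16J)$ to $\ell(\check s)$.

For $j\in U(S)$, the bit $\omega_j$ is uniform under the posterior. The fraction of errors on $U(S)$ thus has posterior mean $1/2$, and is at least $1/4$ with posterior probability at least $1/3$. With overall probability at least $1/1500$, we therefore have $L_n=0$ and
$$\ell(\check s)\ge\frac{\kappa^2}{16J}\cdot\frac14\cdot\frac{db}{216}.$$
Now $b\ge\sqrt J/32$, $J\le2n\kappa^2$ and $d\ge\frac12\min(\ln M,\kappa\sqrt n)$. The last display is hence at least $c\min\{\kappa^2,\kappa(\ln M)/\sqrt n\}$. The maximum over $\mathcal P$ dominates the average over $(\omega,v)$, which completes the proof. ∎

**Proof of Proposition 5.2.** Let $q\ge2N^2$ be prime. Independently for $n=1,\dots,N$, draw a polynomial over $\mathbb F_q$,
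$$g_n(t)=j_nt^n+h_n(t),$$
where $j_n$ is uniform on $\{0,1\}$ and $h_n$ is an independent uniform polynomial of degree less than $n$. Given these polynomials, let
$$X=(T,g_1(T),\dots,g_N(T)),$$
with $T$ uniform on $\mathbb F_q$. Let $Y$ be an independent symmetric sign, so that $s_*=0$.

With probability at least $3/4$, the first coordinates $T_1,\dots,T_n$ are distinct. On that event, the values $g_n(T_i)$ are uniform whatever $j_n$ is, so $j_n$ is uniform given $D_n$. For $j\in\{0,1\}$, let $g_n^j$ be the polynomial of degree at most $n$ that interpolates these values and has coefficient $j$ on $t^n$. Define
$$\hat s_j(t,y_1,\dots,y_N)=\mathbf 1\big\{y_n=g_n^j(t),\ t\notin\{T_1,\dots,T_n\}\big\}.$$
If the $T_i$ are not distinct, let both estimators be zero.

The difference $g_n^1-g_n^0=\prod_i(t-T_i)$ vanishes only at the observed points. Therefore
$$\ell(\hat s_{j_n})=1-n/q\ge1/2,\qquad\ell(\hat s_{1-j_n})=0 .$$
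Any rule selects $j_n$ with conditional probability $1/2$. Averaging over $n$ and over the polynomials proves the proposition. ∎

## Appendix: two auxiliary lemmas

**Lemma A.1.** *Assume (Am). Let $f,g$ be fixed functions with values in $[-A,A]$, and let $B$ consist of $k$ independent observations from $P$. With probability at least $1-2e^{-\lambda}$,*
$$\big|(P_B-P)(\gamma(f)-\gamma(g))\big|\le\sqrt{u_k}\,\|f-g\|+u_k .$$

**Proof.** We use Bernstein's inequality in the following form [12, Theorem 2.10]. If $V_1,\dots,V_k$ are independent and $\sum_i\mathbb E|V_i|^q\le\frac{q!}{2}va^{q-2}$ for all integers $q\ge2$, then
$$\mathbb P\Big(\Big|\sum_i(V_i-\mathbb EV_i)\Big|>\sqrt{2v\lambda}+a\lambda\Big)\le2e^{-\lambda}.$$
Write $\gamma(f)-\gamma(g)=(g-f)(2Y-f-g)$. By (Am),
$$\mathbb E\big[|2Y-f-g|^q\mid X\big]\le2^{2q-1}\Big(\frac{q!}2+1\Big)A^q\le\frac{q!}2(4A)^q .$$
Since $|f-g|\le2A$, the moment condition holds with $v=16kA^2\|f-g\|^2$ and $a=8A^2$. Dividing by $k$ gives the bound $\sqrt{u_k}\,\|f-g\|+u_k/4$. ∎

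**Lemma A.2** (after [6]). *Suppose that $\chi^2(\nu\,|\,P)\le\kappa^2$. Choose a uniform $k$-element subset of $N$ positions. Fill these positions independently from $\nu$, and the others independently from $P$. The resulting law is within total variation distance $k\kappa/\sqrt N$ of $P^{\otimes N}$.*

**Proof.** Its density $\Lambda$ with respect to $P^{\otimes N}$ is the average of $\prod_{i\in I}(d\nu/dP)(z_i)$ over the $k$-element subsets $I$. Let $I,I'$ be two independent uniform such subsets. For a fixed set $G$, we have $\mathbb P(G\subset I')\le(k/N)^{|G|}$. Hence
$$\int\Lambda^2dP^{\otimes N}\le\mathbb E(1+\kappa^2)^{|I\cap I'|}\le\sum_{j=0}^k\binom kj\Big(\frac{\kappa^2k}N\Big)^j\le e^y,\qquad y=\frac{k^2\kappa^2}N .$$
If $y\le1$, the Cauchy–Schwarz inequality bounds the total variation distance by $\frac12\sqrt{e^y-1}\le\sqrt y$. If $y>1$, there is nothing to prove. ∎
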